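# The topological symmetry groups of graphs in the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite groups that occur as topological symmetry groups of connected graphs in $S^3$, both with and without orientation-reversing symmetries. They are built from finite subgroups of $O(4)$ and symmetric groups by explicit wreath product operations. We also determine, for every 3-connected graph, exactly which groups of automorphisms are orientation-preserving topological symmetry groups of its embeddings. This settles the subgroup question of Flapan, Mellor and Naimi for 3-connected graphs: the answer is positive for all of them except two, which have 8 and 48 vertices.

## 1. Introduction

Graphs are finite and connected, and embeddings are tame. In the main theorems graphs have no loops or multiple edges. Let $\Gamma\subset S^3$ be an embedding of a graph $\gamma$. Its *topological symmetry group* $\mathrm{TSG}(\Gamma)\le\mathrm{Aut}(\gamma)$, introduced by Simon [Si], consists of the automorphisms induced by homeomorphisms of $(S^3,\Gamma)$. Orientation-preserving homeomorphisms give $\mathrm{TSG}_+(\Gamma)$. The subject has two basic questions.

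1. Which groups occur for some graph?
2. Which groups occur for a given graph?

On the first question, Flapan, Naimi, Pommersheim and Tamvakis [FNPT] proved that the composition factors of $\mathrm{TSG}_+(\Gamma)$ are cyclic or alternating, and that $\mathrm{Alt}_5$ is the only nonabelian simple group that occurs. With geometrization, their work also shows that the groups $\mathrm{TSG}_+$ of *3-connected* graphs are exactly the finite subgroups of $SO(4)$. The classification for general graphs remained open; see the introduction of [CFO].

The second question has been answered one family at a time, for example for complete graphs [FMNY] and for all but two generalized Petersen graphs [A+]. The main general tool is the Subgroup Theorem of Flapan, Mellor and Naimi [FMN]. They asked whether every subgroup of $\mathrm{TSG}_+(\Gamma)$ is $\mathrm{TSG}_+$ of another embedding. They proved this for 3-connected graphs under an extra hypothesis, which holds for instance if some edge is fixed pointwise by no nontrivial element of $\mathrm{TSG}_+(\Gamma)$.

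We answer the first question for all connected graphs. We answer the second, for $\mathrm{TSG}_+$, for all 3-connected graphs.

### 1.1 The groups that occur

Put $C=\{\pm1\}^2$ and write its elements as $(o,r)$. Geometrically, $o$ records the effect of a symmetry on the orientation of space, and $r$ its effect on the direction of an edge. A *signed group* is a finite group $A$ with a homomorphism $s:A\to C$.

Let $G$ be a finite group with subgroups $G_1,\dots,G_k$, where $k\ge0$. Let $\varepsilon_i:G_i\to C$ be homomorphisms, and let $A_i$ be signed groups with $\varepsilon_i(G_i)\subseteq s(A_i)$. Put $Y=\bigsqcup G/G_i$. For $y\in G/G_i$ choose a coset representative $u_y$, and put $A_y=A_i$ and $c(g,y)=\varepsilon_i(u_{gy}^{-1}gu_y)$. The *twisted wreath product* with *entries* $A_i$ is
$$W=\{(g,(a_y)_{y\in Y}) : g\in G,\ a_y\in A_y,\ s(a_y)=c(g,y)\},$$
with multiplication $(g,(a_y))(h,(b_y))=(gh,(a_{hy}b_y))$. It is an extension of $G$ by $\prod_y\ker(s|_{A_y})$. When all signs are trivial it is $(\prod_i A_i^{G/G_i})\rtimes G$.

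A character of a subgroup of $O(4)$ is *axial* if it is the action on some invariant line of $\mathbb R^4$. A *spherical product* is a twisted wreath product in which:

- $G$ is a finite subgroup of $O(4)$;
- the $G_i$ are the stabilizers of points $x_1,\dots,x_k\in S^3$ lying in distinct orbits;
- $\varepsilon_i=(\det,\rho_i)$, where $\rho_i$ is an axial character of $G_i$. The trivial character is allowed, since $G_i$ fixes $x_i$.

Let $\mathcal R$ be the smallest class of signed groups closed under isomorphism and the following operations.

**(R1)** The fibre product $A\times_CA'=\{(a,a'):s(a)=s(a')\}$, with the common sign.

**(R2)** The power $A^{[n]}=\{(a_1,\dots,a_n;\pi)\in A\wr S_n: s(a_1)=\dots=s(a_n)\}$, for $n\ge1$, with the common sign.

**(R3)** A spherical product with entries in $\mathcal R$ for which $G$ fixes a point $p\in S^3\setminus\{x_1,\dots,x_k\}$. Its sign is $(\det g,\rho(g))$, for any axial character $\rho$ of $G$.

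The recursion starts with (R3) and $k=0$. Define $\mathcal R_+$ in the same way, using only groups $G\le SO(4)$.

**Theorem A.** *A finite group is isomorphic to $\mathrm{TSG}(\Gamma)$ for some connected graph $\Gamma\subset S^3$ if and only if it is a spherical product with entries in $\mathcal R$. It is isomorphic to some $\mathrm{TSG}_+(\Gamma)$ if and only if it is a spherical product with $G\le SO(4)$ and entries in $\mathcal R_+$.*

In the orientation-preserving case these extensions are semidirect products (§5).

**Corollary 1.** *It is decidable whether a finite group occurs as $\mathrm{TSG}$, or as $\mathrm{TSG}_+$, of a connected graph. Every group of order less than 16 occurs as both. The group $Q_8\times\mathbb Z_2$ occurs as neither.*

To my knowledge, no solvable group was previously known not to occur.

### 1.2 The groups that occur for a given graph

Let $H\le\mathrm{Aut}(\gamma)$. An *orthogonal model* of $(\gamma,H)$ is a faithful representation $H\to SO(4)$ together with an equivariant embedding of $\gamma$ in $S^3$ with piecewise smooth edges.

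View $S^3$ as the unit quaternions, and write $[a,b]$ for the rotation $x\mapsto ax\bar b$. Let $Q_8<T^*<O^*$ be the quaternion, binary tetrahedral and binary octahedral groups. Join nearest neighbours in $Q_8$, respectively $O^*$, by geodesic arcs. This gives embedded graphs $\Omega_8\cong K_{2,2,2,2}$ and $\Omega_{48}$. Both are connected, 6-regular and vertex-transitive, hence 3-connected [GR, Theorem 3.4.2].

Call $(\gamma,H)$ *exceptional* if it is isomorphic to one of the following four pairs:

- $\Omega_8$ with $\{[a,b]:a,b\in T^*,\ \bar ab\in Q_8\}$, of order 96;
- $\Omega_{48}$ with the group of all $[a,b]$ for $(a,b)$ in $T^*\times T^*$, in $T^*\times O^*$, or in $O^*\times T^*$, of orders 288, 576 and 576.

**Theorem B.** *Let $\gamma$ be 3-connected and $H\le\mathrm{Aut}(\gamma)$. Then $H=\mathrm{TSG}_+(\Gamma)$ for some embedding $\Gamma$ of $\gamma$ if and only if $(\gamma,H)$ has an orthogonal model and is not exceptional.*

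**Corollary 2.** *Let $\gamma$ be a 3-connected graph. The set of groups $\mathrm{TSG}_+(\Gamma)\le\mathrm{Aut}(\gamma)$, over all embeddings $\Gamma$, is computable. It is closed under taking subgroups if and only if $\gamma$ is isomorphic to neither $\Omega_8$ nor $\Omega_{48}$.*

### 1.3 Results used

**(G1) Geometric decomposition** [JS, Jo, BS, Th]. Let $X$ be a compact orientable irreducible 3-manifold. Let $P\subset\partial X$ be a nonempty union of disjoint incompressible annuli and tori, with $\partial X-P$ incompressible. There is a family of disjoint incompressible tori and annuli, with boundary in $\partial X-P$, with the following property. For each complementary piece $M$, let $P_M$ be the part of $\partial M$ coming from $P$ and from the family. Then one of these holds:

- $M$ is Seifert fibred and $P_M$ is a union of fibres;
- $M$ is an $I$-bundle with vertical boundary $P_M$;
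- $M-P_M$ has a complete finite-volume hyperbolic metric with totally geodesic boundary.

A minimal such family is unique up to isotopy of $(X,P)$; we call it *canonical*. In the hyperbolic case the isometry group is finite, and every self-homeomorphism of $(M,P_M)$ is isotopic to a unique isometry, by Mostow–Prasad rigidity and [Wa].

**(G2)** Every smooth finite group action on $S^3$ is smoothly conjugate to an orthogonal action [DL].

**(G3) Equivariant loop theorem** [MY]. If a finite group acts smoothly on a compact 3-manifold with compressible boundary, there is a smooth compressing disc that is equal to or disjoint from each of its translates.

**(G4)** If $\Gamma$ is an embedding of a 3-connected graph $\gamma$, then $(\gamma,\mathrm{TSG}_+(\Gamma))$ has an orthogonal model. This is [FNPT, Proposition 3] combined with (G2).

The idea of making symmetries rigid by using (G1) and replacing knot exteriors with solid tori comes from [F, FNPT]; see also [Bu]. The form of Theorem A is inspired by the classification of automorphism groups of planar graphs [Ba, KNZ]. Our symmetry-breaking construction in §6 extends the local knotting of [FMN].

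## 2. A tree that records all symmetries

In §§2–4 we allow loops and multiple edges, and graph isomorphisms act on vertices and half-edges. The one-vertex graph without edges is trivial, so we assume there is an edge.

### 2.1 Sums

A regular neighbourhood of $\Gamma$ has a 0-handle for each vertex and a 1-handle for each edge. The boundary of the exterior $X$ consists of a union $P$ of annuli, one for each edge, and of connected planar *vertex surfaces* $V_v$. The boundary circles of $V_v$ correspond to the half-edges at $v$.

A *morphism* $\Gamma\to\Gamma'$ is a pair $(\varphi,o)$, where $\varphi$ is a graph isomorphism induced by a homeomorphism of degree $o$ between the ambient spheres. Equivalently, it is induced by a homeomorphism $(X,P)\to(X',P')$, since such a map extends over the handles.

Let $\mathrm{Sym}(\Gamma)$ be the group of self-morphisms. The kernel of $o$ is $\mathrm{TSG}_+(\Gamma)$. According as $(\mathrm{id},-1)$ does not or does belong to $\mathrm{Sym}(\Gamma)$,
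$$\mathrm{TSG}(\Gamma)\cong\mathrm{Sym}(\Gamma)\quad\text{or}\quad\mathrm{TSG}(\Gamma)=\mathrm{TSG}_+(\Gamma).\tag{1}$$

A *vertex sum* places several graphs in balls that meet only at a common vertex. Its exterior is obtained by attaching the exteriors of the summands to one ball, along a disc in each of the relevant vertex surfaces.

An *edge sum* starts from two graphs with chosen directed edges, not both loops. Remove the interiors of the two 1-handles. Glue the remaining balls by an orientation-reversing map that matches the annuli, the initial discs and the terminal discs. The remaining handles form a neighbourhood of a graph in $S^3$. Abstractly, the two edges are deleted and their corresponding ends are identified. The two exteriors are glued along an annulus.

**Lemma 1 (gluing).** *Suppose two graphs are assembled along isomorphic trees by vertex sums, or by edge sums. Morphisms of a common sign $o$ between corresponding summands, respecting the identifications of vertices or half-edges, combine to a morphism of the sums. For edge sums it is induced by a homeomorphism respecting the gluing annuli.*

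*Proof.* Represent the morphisms by homeomorphisms of exteriors. On a gluing annulus, the two maps have the same effect on boundary components and on orientation. They are therefore isotopic, and can be made to agree.

Vertex surfaces are connected, so after isotopy the gluing discs are sent to the gluing discs. The maps on these discs all have the same degree. Hence they extend over the boundary of the ball to which the discs are attached, and then over the ball. ∎

### 2.2 Blocks and pieces

A spatial graph is a *block* if no sphere meeting it in just one vertex has edges on both sides. By [FMQS, Theorem 1.2], $\Gamma$ is assembled from blocks by vertex sums along a tree. These blocks are the maximal connected subgraphs that are blocks, since any such subgraph lies on one side of each splitting sphere. Thus every homeomorphism permutes them.

Let $B$ be a block other than a single non-loop edge, and let $X$ be its exterior. Then $X$ is irreducible because $B$ is connected. Each $V_v$ is incompressible, since coning a compressing disc to $v$ would give a splitting sphere. Each annulus of $P$ is incompressible too: otherwise both of its boundary circles would bound discs in vertex surfaces, and $B$ would be a single edge. So (G1) applies.

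Replace each canonical annulus by two parallel copies. Cut $X$ along all these annuli, but not along the tori, and call the components $X_t$. Those lying between parallel copies are *collars*. If $B$ is a single non-loop edge, its only component is $X=D^2\times I$.

Each $X_t$ is the exterior of a graph $\Gamma_t$ in a 3-sphere. To see this, cap the cutting annuli with disjoint discs in the 0-handles, obtaining disjoint spheres. Cut $S^3$ along these spheres and fill in balls. Regard each new ball as a 1-handle and each fragment of an old 0-handle as a 0-handle.

Cutting along a separating annulus preserves connectedness of the boundary, so $\Gamma_t$ is connected. We call $\Gamma_t$ a *piece*, its new edges *virtual*, and its other edges *real*. The block $B$ is the edge sum of its pieces along a tree.

Let $M_t$ be the component of $X_t$, cut along the canonical tori, that contains $\partial X_t$. A *local morphism* $\Gamma_t\to\Gamma_{t'}$ is a morphism induced by a homeomorphism of exteriors taking $M_t$ to $M_{t'}$.

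Call a piece a *dipole* if $X_t=M_t=F\times I$, with $F$ planar and with edge annuli $\partial F\times I$. A dipole has two vertices. Every permutation of its edges, with or without exchange of the vertices, occurs in a local automorphism of either sign $o$.

**Lemma 2.** *If $\Gamma_t$ is not a dipole, then $\Gamma_t$ is a cycle or $M_t$ is hyperbolic. In either case its group of local automorphisms has a faithful representation in $O(4)$ with $\det=o$, for which the abstract graph of $\Gamma_t$ has an equivariant embedding with smooth edges.*

*Proof.* Suppose $M_t$ is an $I$-bundle. Its vertical boundary contains no torus, so $M_t=X_t$. The base is orientable, since capping the zero section with meridian discs of the 1-handles gives a closed surface in $S^3$. The base is then homeomorphic to a vertex surface, and the piece is a dipole.

Suppose $M_t$ is Seifert fibred. Then $\partial X_t$ is a torus and the vertex surfaces are annuli, so $\Gamma_t$ is an $n$-cycle with $n\ge1$. Its local group lies in $D_n\times\{\pm1\}$, where $D_n\le O(2)$ has order $2n$. Use a round circle and the representation $(d,o)\mapsto d\oplus(o\det d)\oplus1$.

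Suppose $M_t$ is hyperbolic. Each canonical torus in $\partial M_t$ bounds a submanifold $E_j\subset X_t$ on the side away from $M_t$. The torus is incompressible in $E_j$, so $E_j$ is a nontrivial knot exterior and its complement in the 3-sphere is a solid torus. Replace $E_j$ by a solid torus whose meridian is the slope that is null-homologous in $E_j$. The result is a homology sphere made of two solid tori, hence $S^3$. Do this for each $j$ in turn.

The homeomorphisms of $X_t$ that define local automorphisms restrict to $M_t$, and so determine a finite group of isometries. This group maps onto the local group. An element of the kernel preserves orientation and fixes every puncture of a planar geodesic boundary component. That component has at least three punctures, so the element is the identity on it, and hence everywhere. Thus the two groups are isomorphic.

The isometries act by Euclidean isometries on the cusp tori and annuli, and preserve the filling slopes. The action therefore extends over the new solid tori and the 1-handles. It extends over the 0-handles because finite actions on $S^2$ are linearizable. The cores of the handles form an invariant graph, and (G2) finishes the proof. ∎

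### 2.3 The tree

Let $v$ be a vertex of a block $B$. The boundary circles of the cutting annuli divide $V_v$ into regions, which correspond to vertices of pieces. The dual graph $\tau_{B,v}$ is a tree because $V_v$ is planar. Since the annuli were doubled, it is a barycentric subdivision, so its centre is a vertex. Call this the *central region*.

Define a tree $\mathcal T$ as follows. Its nodes are the pieces of all blocks, together with a *hub* for each vertex of $\Gamma$ lying in several blocks. Join two pieces when they share an annulus. For each block $B$ containing a hub vertex $v$, join that hub to the piece containing the central region of $\tau_{B,v}$.

The edges of $\mathcal T$ at a node are its *ports*. A port of a piece is identified with a virtual edge or a vertex of that piece. A local morphism between hubs is any bijection of their ports, with any sign $o$.

A *symmetry* of $\mathcal T$ consists of:

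- a sign $o$;
- a tree automorphism preserving the three kinds of node (hubs, collars and other pieces);
- a local morphism of sign $o$ from each node to its image.

The local morphisms must act on ports as the tree automorphism does, and must agree on the half-edges of each glued pair of virtual edges.

**Proposition 3.** *The group $\mathrm{Sym}(\Gamma)$ is isomorphic, preserving $o$, to the group of symmetries of $\mathcal T$. It fixes a node of $\mathcal T$.*

*Proof.* An element $(\varphi,o)$ restricts to morphisms between blocks. By (G1), these are induced by homeomorphisms of exteriors preserving the canonical tori and the collars. Such homeomorphisms induce isomorphisms of the trees $\tau_{B,v}$, so they preserve central regions. They therefore give a symmetry of $\mathcal T$.

This symmetry depends only on $(\varphi,o)$. Indeed, the cutting circles are not contractible in $V_v$, so every leaf of $\tau_{B,v}$ contains a boundary circle of $V_v$. Hence $\varphi$ determines the map on the leaves, and thus on all of $\tau_{B,v}$. It therefore determines the map on every vertex and half-edge of every piece.

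We obtain a homomorphism. Its inverse is given by Lemma 1, applied first within the blocks and then at the hubs.

Every edge of $\mathcal T$ joins nodes of different kinds, so no edge is inverted. Hence some node is fixed. ∎

## 3. Theorem A: necessity

**Lemma 4.** *Let $G$ act on a finite set $Y$, and let $c:G\times Y\to C$ satisfy $c(gh,y)=c(g,hy)c(h,y)$. Let $b_y$, for $y\in Y$, be objects of a finite groupoid whose morphisms have multiplicative signs in $C$. Let $W$ be the group of tuples $(g,(f_y))$, where $f_y:b_y\to b_{gy}$ has sign $c(g,y)$.*

*If $W\to G$ is onto, then $W$ is a twisted wreath product. Its data are the stabilizers $G_i$ of orbit representatives $y_i$, the maps $\varepsilon_i=c(\cdot,y_i)$, and the entries $\mathrm{Aut}(b_{y_i})$.*

*Proof.* Surjectivity gives $\varepsilon_i(G_i)\subseteq s(\mathrm{Aut}(b_{y_i}))$. For $y=u_yy_i$ it also gives an isomorphism $j_y:b_{y_i}\to b_y$ of sign $c(u_y,y_i)$. Put $a_y=j_{gy}^{-1}f_yj_y$. Its sign is $\varepsilon_i(u_{gy}^{-1}gu_y)$, and $(g,(f_y))\mapsto(g,(a_y))$ is the required isomorphism. ∎

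We also need two faithful representations of $C$:
$$\alpha(o,r)=\mathrm{diag}(1,1,or,r),\qquad\beta(o,r)=\mathrm{diag}(1,o,r,r).$$
Both fix $p=e_1$, have determinant $o$, and have $r$ as an axial character. Every subgroup of $C$ is the stabilizer of a point other than $p$ in one of them. For $\alpha$, the points $-e_1$, $e_3$, $e_4$ and a generic point give $C$, $\{or=1\}$, $\{r=1\}$ and the trivial group. For $\beta$, the point $e_2$ gives $\{o=1\}$. Note also that every subgroup of $C$ lies in $\mathcal R$, by (R3) with $k=0$.

Root $\mathcal T$ at a fixed node. For any other node $t$, the *branch* at $t$ consists of $t$ and its descendants, with the parent port of $t$ marked. Isomorphisms of branches are defined like symmetries of $\mathcal T$, and preserve the marked port.

Direct each glued pair of virtual edges compatibly. Give a branch isomorphism the sign $(o,r)$, where $r=-1$ exactly when the marked port is an edge and its direction is reversed. Let $A(t)$ be the signed automorphism group of the branch. It does not depend on the chosen directions.

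We prove that $A(t)\in\mathcal R$, by induction from the leaves.

**Case 1: $t$ is a piece other than a dipole.** Let $G$ be the image of $A(t)$ in the local group, represented in $O(4)$ as in Lemma 2. Represent each port by the corresponding vertex or edge midpoint of the equivariant embedding.

For $g\in G$ and a port $y$, put $c(g,y)=(\det g,r)$, where $r=-1$ exactly when $y$ is an edge that $g$ maps to $gy$ with reversed direction. An element of $A(t)$ is precisely an element $g\in G$ together with isomorphisms of the child branches of signs $c(g,y)$.

On the stabilizer of a port, $r$ is either trivial or the action on the tangent line of an edge. In both cases it is axial. Lemma 4 shows that $A(t)$ is a spherical product whose entries are groups of child branches. The parent port supplies the point $p$ and the character $\rho$ of (R3). So $A(t)\in\mathcal R$.

**Case 2: $t$ is a dipole or a hub.** Direct all edges of a dipole from one vertex to the other. Call the edges of the dipole, or the ports of the hub, *slots*, omitting the parent port. Attach a formal branch to each real edge. Declare that there is exactly one isomorphism of each sign between any two formal branches, and none to a genuine branch.

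An element of $A(t)$ determines $(o,r)\in C$, where $r$ records whether the vertices of the dipole are exchanged, and $r=1$ for a hub. This is also its sign in $A(t)$. Let $G\le C$ be the image.

Put two slots in the same *bundle* if their branches are isomorphic with sign $(1,1)$. An isomorphism of bundles of sign $\varepsilon$ is a bijection of slots together with branch isomorphisms of sign $\varepsilon$. A bundle of $n$ slots has automorphism group $A^{[n]}$, where $A$ is the group of one of its branches. This lies in $\mathcal R$ by (R2).

The image of a bundle under an element of $A(t)$ depends only on the sign of that element. So $G$ acts on the set $Y$ consisting of the bundles and of those dipole vertices that are child ports. Every permutation of the slots is locally realizable. Therefore $A(t)$ is the group of Lemma 4, with $c((o,r),y)=(o,r)$ for bundles and $c((o,r),y)=(o,1)$ for vertices.

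If $Y$ is empty, then $A(t)=G\in\mathcal R$. Otherwise $A(t)$ is the fibre product of the twisted wreath products belonging to the individual orbits of $Y$. Each of these is an instance of (R3): use $\alpha$ or $\beta$ and a point with the required stabilizer. By (R1), $A(t)\in\mathcal R$. This completes the induction.

Now apply the same two arguments at the root, where there is no parent port. In Case 1, $\mathrm{Sym}(\Gamma)$ is a spherical product with entries in $\mathcal R$. In Case 2 it belongs to $\mathcal R$. But every $A\in\mathcal R$ is itself such a spherical product: take $G=\alpha(s(A))$, the single point $e_1$, the character $r$, and the entry $A$.

Using only morphisms with $o=1$ throughout, the same proof shows that $\mathrm{TSG}_+(\Gamma)$ is a spherical product with $G\le SO(4)$ and entries in $\mathcal R_+$. With (1), this proves necessity in both parts of Theorem A. ∎

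## 4. Theorem A: realization

We first construct vertex-coloured graphs and then remove the colours.

A *gadget* for a signed group $A$ is a simple vertex-coloured spatial graph $\Gamma$ of minimum degree at least 2, with a directed *root edge* $e$, satisfying the following conditions.

1. The ends of $e$, called *terminals*, have degree 2 and share a colour used nowhere else. Deleting them leaves a nonempty connected graph.
2. Let $L(\Gamma)$ be the group of pairs $(\varphi,o)$ such that $\varphi$ is a colour-preserving automorphism that multiplies by $o$ the linking number of every pair of disjoint oriented cycles in $\Gamma-e$. Then $L(\Gamma)\subseteq\mathrm{Sym}(\Gamma)$.
3. With $r$ recording the effect on $e$, we have $L(\Gamma)\cong A$ as signed groups.

Every colour-preserving element of $\mathrm{Sym}(\Gamma)$ automatically lies in $L(\Gamma)$. Vertex and edge sums do not change linking numbers among the surviving cycles of a summand.

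To *root* a graph at a non-separating edge, divide that edge into three, give the two new vertices one new colour, and take the middle edge as root. Different gadgets used in a construction receive disjoint sets of colours, while copies of one gadget use the same colours. A terminal identified with another vertex takes that vertex's colour.

**Proposition 5.** *Every $A\in\mathcal R$ has a gadget.*

*Proof.* We check the three operations.

**(R1) and (R2).** Take a planar dipole with $n+1$ edges, all directed alike, and give its two vertices one new colour. Edge-sum gadgets onto $n$ of the edges along their roots, and root at the last edge. For (R1), use $n=2$ and gadgets for $A$ and $A'$. For (R2), use $n$ copies of a gadget for $A$.

The inserted copies, without their terminals, are the components of the subgraph spanned by their colours. Hence an element of $L$ of sign $(o,r)$ permutes the copies of each gadget, and induces on each an element of that gadget's group $L$ with sign $(o,r)$. Conversely, Lemma 1 realizes every such family. So the new group $L$ is $A\times_CA'$, respectively $A^{[n]}$, and it lies in $\mathrm{Sym}$.

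**(R3).** *Mark* the point $p$ and all points of the orbits $Gx_i$. Each marked point carries a character of its stabilizer, namely $\rho$ or a conjugate of some $\rho_i$. Where this character is nontrivial, a line affording it is tangent to $S^3$ at the point. Choose these tangent lines equivariantly.

Cut $S^3$ along a sufficiently large finite $G$-invariant family of great spheres, and subdivide barycentrically several times. We obtain an invariant flag triangulation with these properties:

- The marked points are vertices with disjoint closed stars, and each chosen line is tangent to two edges at its point.
- The action is regular: if $v_0,\dots,v_m$ and $g_0v_0,\dots,g_mv_m$ both span simplices, a single $g\in G$ sends each $v_j$ to $g_jv_j$ [Br, III.1].
- Away from the marked stars, the 1-skeleton contains two disjoint cycles with nonzero linking number. To arrange this, simplicially approximate a small Hopf link.

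Remove the open stars of the marked points with nontrivial character. This leaves a connected triangulated manifold $\Delta$, which is still a flag complex. Colour its vertices by their $G$-orbits.

A colour-preserving automorphism of the 1-skeleton $\Delta^{(1)}$ is simplicial on $\Delta$. By regularity it agrees with some $g\in G$ on one tetrahedron. It then agrees with $g$ on adjacent tetrahedra, and hence everywhere. So the colour-preserving automorphism group of $\Delta^{(1)}$ is exactly $G$.

For each removed point $y$, add to $\Delta^{(1)}$ a single edge $f_y$, made from the two edges tangent to the chosen line. The stabilizer of $y$ acts on the direction of $f_y$ by the given character.

At $y=u_yx_i$, attach a copy of the gadget for $A_i$, mirrored if $\det u_y=-1$:

- If $\rho_i\ne1$, use an edge sum along $f_y$, directed as $u_yf_{x_i}$.
- If $\rho_i=1$, use a vertex sum identifying $y$ with the initial terminal.

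Finally, if $\rho\ne1$, root at $f_p$. If $\rho=1$, attach an unknotted triangle $pab$ by a vertex sum, give $a$ and $b$ different new colours, and root at $ab$.

Let $(\varphi,o)$ lie in the resulting group $L$. It restricts to some $g\in G$ on $\Delta^{(1)}$. The linked pair of cycles forces $o=\det g$, and the effect on the root is $\rho(g)$. The copy at $y$ is carried to the copy at $gy$, by an element $a_y\in A_y$. Our choices of mirror images and directions give $s(a_y)=c(g,y)$. Thus $L$ embeds in the spherical product. Conversely, Lemma 1 realizes every element $(g,(a_y))$ of that product by a homeomorphism. ∎

Now let $W$ be any spherical product with entries in $\mathcal R$. Carry out the construction for (R3) without $p$ and without a root. The same argument gives a coloured simple graph of minimum degree at least 2 whose colour-preserving self-morphisms form the group $W$, with $o=\det g$.

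Number the colours $1,2,\dots$. At each vertex of colour $j$, attach a pendant path with $j$ edges, and then forget the colours. In the resulting graph $\Gamma$, the old vertices are exactly those of degree at least 3, and the path lengths recover their colours. By Lemma 1, every colour-preserving morphism extends over the paths. Hence $\mathrm{Sym}(\Gamma)\cong W$.

The graph automorphism determines $g$, and hence $o$. So $\mathrm{TSG}(\Gamma)\cong W$. If $G\le SO(4)$, then also $\mathrm{TSG}_+(\Gamma)\cong W$. This completes the proof of Theorem A. ∎

## 5. Consequences of Theorem A

**Splitting.** For every $A\in\mathcal R_+$, the map $A\to s(A)$ has a homomorphic section. This property is clearly preserved by (R1) and (R2). Given sections $\sigma_y$ for the entries of a spherical product, the map $g\mapsto(g,(\sigma_y(c(g,y))))$ splits $W\to G$. In (R3) we have $G\le SO(3)$, so an element with $\rho(g)=-1$ is a half-turn. Its lift is an involution, which gives the required section.

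Thus the groups $\mathrm{TSG}_+$ in Theorem A have the form $(\prod_yK_y)\rtimes G$, where $K_y=\ker(s|_{A_y})$. The stabilizer of $y$ acts on $K_y$ through a group of order at most two.

**Proof of Corollary 1.** In each of (R1)–(R3), the kernel of $s$ on an input is no larger than its kernel on the output. There are finitely many signed groups with $|\ker s|\le N$.

The spherical products of bounded order with given possible entries can be listed. There are finitely many $G\le O(4)$ of bounded order up to conjugacy. Entries with trivial kernel may be omitted, which bounds $k$. The possible stabilizers, and the numbers of orbits of each type, can be read from the fixed subspaces of $G$. So we can compute all members of $\mathcal R$ or $\mathcal R_+$ with $|\ker s|\le N$, and then all the groups of order at most $N$ in Theorem A.

A group of order less than 16 is abelian of rank at most two, dihedral, dicyclic, $\mathbb Z_2^3$ or $\mathrm{Alt}_4$. Each of these embeds in $SO(4)$, so it occurs.

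Recall that a group is *Dedekind* if all its subgroups are normal, and that a nonabelian Dedekind group contains $Q_8$. We claim:

$(*)$ If $A\in\mathcal R$, $C'\le C$, and $s^{-1}(C')$ is Dedekind, then $s^{-1}(C')$ is abelian.

We argue by induction. In (R1), the group is a subdirect product of groups of the same form for the two inputs, and quotients of Dedekind groups are Dedekind. In (R2) with $n\ge2$, the Dedekind property forces $n=2$ and $\ker(s|_A)=1$, so the group is abelian.

Next consider any spherical product whose entries satisfy $(*)$, and suppose the preimage $W'$ of a subgroup $G'\le G$ is Dedekind. Each subgroup $K_y=\ker(s|_{A_y})$ is normal in $W'$, so $G'$ fixes every $y$ with $K_y\ne1$. Hence $W'$ is a subdirect product of $G'$ and of the groups $s^{-1}(c(G',y))\le A_y$ for these $y$. The latter are abelian by $(*)$.

If $G'$ fixes a point of $S^3$, it lies in $O(3)$, which contains no $Q_8$. Then $G'$ is abelian, and so is $W'$. This proves $(*)$ for (R3).

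The same argument shows that a nonabelian Dedekind spherical product with entries in $\mathcal R$ has all $K_y=1$, and so embeds in $O(4)$. But a faithful four-dimensional real representation of $Q_8$ is the quaternionic one, and the only involution commuting with it is $-1\in Q_8$. Thus $Q_8\times\mathbb Z_2$ does not occur. ∎

## 6. Proof of Theorem B

An orthogonal model is necessary by (G4). We first identify the exceptional pairs geometrically. We then realize all other pairs, and finally rule out the exceptional ones.

### 6.1 Recognizing the exceptional pairs

**Lemma 6.** *Let $\Omega$ be an orthogonal model of $(\gamma,H)$, with $\gamma$ simple. Suppose every vertex stabilizer is isomorphic to $\mathrm{Alt}_4$ and every edge is fixed pointwise by an involution. Then $(\Omega,H)$ is congruent to one of the four pairs of §1.2. Conversely, those four pairs have these properties.*

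*Proof.* The edges are great-circle arcs. A vertex stabilizer is transitive on the six directions of its half-turn axes. So every vertex has six edges, in opposite pairs, and all edges have one length $\theta$. The great circle through an edge is therefore a cycle of $\Omega$, and $\theta=2\pi/n$ with $n\ge3$.

The stabilizer of a vertex $x$ consists of rotations $[a,\bar xax]$. Under the two projections $SO(4)\to SO(3)$ it maps isomorphically to tetrahedral groups $T_x$ and $\bar xT_xx$.

A finite subgroup of $SO(3)$ containing $\mathrm{Alt}_4$ is $\mathrm{Alt}_4$, $S_4$ or $\mathrm{Alt}_5$. In each of these, two tetrahedral subgroups that share an involution coincide. The stabilizers of adjacent vertices share an involution. Hence both $T_x$ and $\bar xT_xx$ are independent of $x$.

Normalize so that $1$ is a vertex with stabilizer $\{[a,a]:a\in T^*\}$. Every vertex $x$ then normalizes $T^*$, so it lies in $O^*$. Its neighbours are the points $e^{\pm\theta u}x$ for $u\in\{i,j,k\}$. Thus $\theta$ is a multiple of $\pi/4$, so $\theta=\pi/2$ or $\pi/4$. Accordingly $\Omega=\Omega_8$ or $\Omega_{48}$.

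The group $H$ contains $[a,a]$ and $[1,\bar a\bar xax]$ for all $a\in T^*$ and all vertices $x$. The commutators $\bar a\bar xax$ generate $Q_8$ in the first case and $T^*$ in the second.

In the first case $H$ contains the listed group of order 96. Since $|H|\le8\cdot12$, it equals that group.

In the second case both projections of $H$ normalize the tetrahedral group. So $H$ lies between the images of $T^*\times T^*$ and $O^*\times O^*$. It does not contain the quarter-turn
$$\kappa=[q,q],\qquad q=(1+i)/\sqrt2,$$
which fixes the vertex $1$. This leaves exactly the three listed groups.

Conversely, in each listed pair the stabilizer of a vertex $x$ is $\{[a,\bar xax]:a\in T^*\}$, and $[u,\bar xux]$ fixes the edges from $x$ to $e^{\pm\theta u}x$. ∎

### 6.2 Breaking unwanted symmetry

Let $\gamma$ be 3-connected and let $\Omega$ be an orthogonal model of $(\gamma,H)$. A directed edge $e$ determines a class $e^*\in H^1(\gamma;\mathbb Z)$, which counts signed passages through $e$. For any two distinct edges there is a cycle through the first that avoids the second. So the classes $e^*$ of directed edges are nonzero and pairwise distinct.

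Call an edge *free* if no nontrivial element of $H$ fixes it pointwise. If there are free edges, choose a nonzero integral combination $\xi=\sum n_je_j^*$ of their classes, such that every automorphism of $\gamma$ fixing $\xi$ fixes every free edge pointwise. This only requires avoiding finitely many proper subspaces of the span of those classes.

**Lemma 7.** *There is an embedding $\Gamma$ of $\gamma$ such that $K=\mathrm{TSG}_+(\Gamma)$ contains $H$, has the same orbits as $H$ on directed edges, and preserves the set $H\xi$ if there are free edges.*

*Proof.* Choose equivariantly, for each directed edge $e$, a small oriented disc crossing $e$ once near its initial vertex. The linking class of its boundary with the cycles of $\Omega$ is $e^*$.

If there are free edges, take also $|n_j|$ suitably oriented meridian discs of each $e_j$, at points in distinct free orbits. Band them together into one oriented disc. The bands can avoid $\Omega$, the other discs and all rotation axes. By general position in the quotient, we can make the $H$-translates of this disc disjoint. Its boundary has linking class $\xi$.

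The boundaries of all these discs and their translates form a trivial oriented link $J$, invariant under $H$. Every component $c$ has a nonzero linking class $\xi_c\in H^1(\gamma;\mathbb Z)$. Hence the exterior $N$ of $\Omega\cup J$ is irreducible and its boundary tori are incompressible. Its vertex surfaces and edge annuli are incompressible because $\Omega$ is a block. So (G1) applies to $N$.

For each $H$-orbit of components choose an oriented non-invertible hyperbolic knot. Infinitely many exist, for example Trotter's pretzel knots [Tr]. Choose them so that their exteriors are homeomorphic neither to one another nor to any piece of the canonical decomposition of $N$.

Replace a tubular neighbourhood of each $c$ by a copy $E_c$ of the corresponding knot exterior. Glue the oriented meridian of the knot to the oriented longitude of $c$, and the longitude of the knot to the meridian of $c$, compatibly with the orientations of the manifolds. Since $J$ is trivial, the result is again $S^3$. Let $\Gamma$ be the resulting embedding of $\gamma$.

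Each $h\in H$ preserves the oriented meridians and longitudes of $J$, so it extends over the $E_c$. Thus $H\le K$.

The canonical family of the exterior of $\Gamma$ is that of $N$ together with the tori $\partial E_c$. Hence every element of $K$ is induced by a homeomorphism that permutes the $E_c$ within each $H$-orbit. By non-invertibility and [GL], this homeomorphism preserves the chosen generators of the groups $H_1(E_c)$.

Each $E_c$ is a homology solid torus in which the meridian of $c$ is null-homologous. So the replacement does not change linking numbers, and the generator of $H_1(E_c)$ has linking class $\xi_c$. Therefore $K$ preserves every set $H\xi_c$. This gives both remaining assertions. ∎

We show that $K=H$ unless $(\gamma,H)$ is exceptional. By (G4), $(\gamma,K)$ has an orthogonal model. In particular, a nontrivial element of $K$ fixes pointwise at most two edges at any vertex.

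**Case 1: there is a free edge $e$.** Given $k\in K$, choose $h\in H$ such that $g=h^{-1}k$ fixes $\xi$. Then $g$ fixes every free edge pointwise. Suppose $g\ne1$, and let $v$ be an end of $e$.

The group $H_v$ acts freely on the orbit $H_ve$, and $g$ fixes every edge in that orbit. Hence $|H_v|\le2$. Since $v$ has degree at least 3, $g$ moves some edge $f$ at $v$. This edge is not free, so it is fixed by a nontrivial element of $H_v$, and hence by all of $H_v$.

Direct $f$ away from $v$. Since $g$ preserves $H$-orbits of directed edges, $gf\in H_vf=\{f\}$. This is a contradiction. Thus $g=1$ and $K=H$.

**Case 2: there is no free edge.** Suppose $m=[K:H]>1$. The two groups have the same orbits on directed edges and on vertices. So $[K_e:H_e]=[K_v:H_v]=m$ for every directed edge $e$ and vertex $v$. In particular $|K_e|=m|H_e|$ is composite.

In the model for $K$, the rotation group $K_v\le SO(3)$ therefore has at least three directions whose stabilizers have composite order. Cyclic and dihedral groups have at most two such directions. Tetrahedral and icosahedral groups have none. So $K_v$ is octahedral and $|K_e|=4$.

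It follows that $m=2$, $|H_e|=2$ and $H_v\cong\mathrm{Alt}_4$, for all $e$ and $v$. By Lemma 6, $(\gamma,H)$ is exceptional.

### 6.3 The exceptional pairs do not occur

Suppose that $(\gamma,H)$ is exceptional and $H=\mathrm{TSG}_+(\Gamma)$. We show that $\Gamma$ is the standard graph with local knots added, and then find an extra symmetry. Since $\gamma$ is 3-connected, $\Gamma$ is a single block.

**Step 1: there is a central piece.** A cutting annulus expresses $\Gamma$ as an edge sum of two graphs.

Suppose its boundary circles lie at distinct vertices $u$ and $v$. By incompressibility, both sides contain real edges. By 3-connectivity and simplicity, one side contains only the real edge $uv$, so it is a 2-cycle.

Suppose instead that both circles lie at one vertex. Since that vertex does not separate $\gamma$, one side has no real edge. By incompressibility, that side is a 1-cycle.

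In either case call this side *small*. Direct every edge of $\mathcal T$ away from its small side. There is a sink $t$. It is unique, because two sinks would give two small sides that together contain every edge of $\gamma$. So $H$ fixes $t$.

Now $\Gamma$ is obtained from $\Gamma_t$ by edge sums with 2-cycles and 1-cycles. Abstractly, the former leave the graph unchanged and the latter contract an edge. Hence $\Gamma_t$ is neither a dipole nor a cycle, and $H$ acts faithfully on it. So $M_t$ is hyperbolic, and every vertex of $\Gamma_t$ has degree at least 3. Let $\Omega$ be the equivariant embedding constructed in Lemma 2.

**Step 2: no edge is contracted.** The contracted edges form a forest, because the vertex surfaces of $\Gamma$ are planar. Suppose $w$ is a leaf of this forest, and let $f$ be the contracted edge at $w$. Then $H_w$ fixes $f$, so it consists of rotations about a single axis.

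There are at least two other half-edges at $w$. Each corresponds to a half-edge of $\gamma$, so it is fixed by a nontrivial element of $H_w$. Thus three half-edges at $w$ lie on one great circle, which is impossible.

Hence $\Omega$ is an orthogonal model of $(\gamma,H)$. By Lemma 6 it is congruent to $\Omega_8$ or $\Omega_{48}$.

**Step 3: no knot exterior was replaced in forming $\Omega$.** Suppose otherwise. Let $Z$ be the union of $M_t$ with the handles of $\Gamma_t$. The group $H$ acts smoothly on $Z$.

The boundary of $Z$ is compressible. Otherwise, gluing back the knot exteriors would give an incompressible torus in $S^3$. Let $D$ be a compressing disc as in (G3).

If $x\in D\cap\Omega$, then $H_x$ preserves $D$. So $x$ is not a vertex, since the tetrahedral group preserves no tangent plane. The edge through $x$ is fixed by an involution whose entire axis lies in $\Omega$. This involution has no fixed point on $\partial D$. It therefore acts on $D$ as a half-turn about $x$, and the edge is transverse to $D$.

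The orientation-preserving elements of a finite group acting on a disc have a common fixed point. So $D$ meets $\Omega$ at most once.

Consequently $\partial D$, an essential curve on a cusp torus of $M_t$, is either null-homotopic in $M_t$ or freely homotopic to the core of an edge annulus. Both are impossible. In the hyperbolic double of $M_t$, cusp groups inject and distinct cusps share no nontrivial conjugacy class.

Thus $\Gamma_t$ is equivalent to $\Omega$ as a spatial graph.

**Step 4: the extra symmetry.** The quarter-turn $\kappa$ preserves $\Omega$, fixes the vertex $1$, and does not belong to $H$.

Each $H_v$ is transitive on the neighbours of $v$. So vertices joined by a walk of even length lie in the same $H$-orbit. Every vertex $x$ is joined to $\kappa x$ by such a walk through $1$. It follows that for every directed edge $e$ there is $h\in H$ with $he=\kappa e$.

Thus $e$ and $\kappa e$ are both real or both virtual. In the virtual case, $h$ supplies an orientation-preserving morphism between the attached 2-cycles that respects these directions. By Lemma 1, $\kappa\in\mathrm{TSG}_+(\Gamma)=H$. This contradiction completes the proof of Theorem B. ∎

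### 6.4 Proof of Corollary 2

Orthogonal models restrict to subgroups. So Theorem B gives closure under subgroups unless $\gamma$ is one of the two exceptional graphs. For those two graphs, an exceptional group lies in $\mathrm{TSG}_+$ of the standard embedding but is not itself realized.

It remains to decide whether $(\gamma,H)$ has an orthogonal model. There are finitely many faithful representations $H\to SO(4)$ up to conjugacy. Fix one, and let $\Sigma\subset S^3$ be the union of its rotation axes. Subdivide $\gamma$ at its edge midpoints, and let $\gamma_0$ be the subcomplex of points with nontrivial stabilizer.

A model restricts to an equivariant embedding $\gamma_0\to\Sigma$. Conversely, every such embedding extends to a model. Place the remaining vertex orbits generically. Then choose one arc for each remaining edge orbit, with interior in the connected set $S^3-\Sigma$, and put these arcs in general position in the quotient.

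Both $\gamma_0$ and $\Sigma$ are finite complexes of dimension at most one, so the existence of an equivariant embedding between them is a finite check. ∎
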